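\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\capa}{{\rm cap}}

\title[A short proof of the measure-current $\Gamma$-expansion]
{A short proof of the $\Gamma$-expansion of the measure-current rate
functional of finite-state Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Landim showed that the measure-current large deviations rate
functional of a sequence of finite-state Markov chains, reversible or
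not, has a $\Gamma$-expansion whose weights are the inverses of the
metastable time-scales. We prove their theorem by linear algebra. At
each time-scale, the principal eigenvalue of the generator plus a
potential converges, because the matrices $AB$ and $BA$ have the same
spectral radius. Both $\Gamma$-inequalities follow, and the recovery
sequence is given by one formula, whatever the class structure of the
limit chain. The expansion of the Donsker-Varadhan functional is not
used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

For each $n\ge 1$, let $(X^{(n)}_t : t\ge 0)$ be an irreducible
continuous-time Markov chain on a finite set $V$, with jump rates
$R_n(x,y)$, stationary state $\pi_n$ and generator
\begin{equation*}
(\ms L_n f)(x) \,=\, \sum_{y\in V} R_n(x,y)\, \{ f(y) - f(x)\}\;.
\end{equation*}
Neither $V$ nor the set of edges $E = \{(x,y) : x\neq y,\ R_n(x,y)>0\}$
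depends on $n$. We write $\mb P^n_{\! x}$ for the law of the chain
started at $x$, $\ms P(V)$ for the probability measures on $V$, and
$\mf F_E$ for the flows, that is, the functions
$J\colon E\to[0,\infty)$. A flow is \emph{divergence-free} if
$\sum_y J(x,y) = \sum_y J(y,x)$ at every $x\in V$.

For $q,r\ge 0$, put $\Phi(q,r) = q\log (q/r) - q + r$, with the
conventions $\Phi(0,r)=r$ and $\Phi(q,0)=+\infty$ for $q>0$. By a
theorem of Bertini, Faggionato and Gabrielli \cite{bfg}, the empirical
measure and the empirical flow of $X^{(n)}_t$ obey, as $t\to\infty$, a
joint large deviations principle with rate functional
\begin{equation}
\label{I}
I_n(\mu,J) \,:=\,
\begin{cases}
\displaystyle \sum_{(x,y)\in E} \Phi\big( J(x,y)\,,\, \mu(x) R_n(x,y)\big)
& \text{if $J$ is divergence-free}\;,\\
+\infty & \text{otherwise}\;.
\end{cases}
\end{equation}

\subsection*{$\Gamma$-convergence}

Functionals $U_n$ on a metric space \emph{$\Gamma$-converge} to $U$ if,
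at every point $z$,
\begin{itemize}
\item[(i)] ($\Gamma$-liminf) $\liminf_n U_n(z_n)\ge U(z)$ whenever
$z_n\to z$;
\item[(ii)] ($\Gamma$-limsup) $\limsup_n U_n(z_n)\le U(z)$ for some
sequence $z_n\to z$, called a recovery sequence.
\end{itemize}
Kim and Landim \cite{kl} established the expansion
\begin{equation*}
I_n \,=\, \mb I^{(0)} \,+\, \sum_{p=1}^{\mf q}
\frac{1}{\theta^{(p)}_n}\, \mb I^{(p)}\;,
\end{equation*}
which means that $\theta^{(p)}_n I_n$ $\Gamma$-converges to
$\mb I^{(p)}$ for $0\le p\le \mf q$. Here $\theta^{(0)}_n=1$, the other
$\theta^{(p)}_n$ are the metastable time-scales, and $\mb I^{(p)}$ is
built from the chain which describes the motion among the wells at the
$p$-th scale. The purpose of this article is to give a short proof of
this result.

Expansions of this kind were first obtained for the Donsker-Varadhan
functional of the empirical measure: for reversible diffusions in
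\cite{gm}, for reversible finite-state chains in \cite{bgl}, and for
non-reversible ones in \cite{l}. The proof in \cite{kl} takes the
theorem of \cite{l}, which rests on an analysis of trace, reflected and
tilted processes, and then studies the optimal currents along its
recovery sequences. More recent proofs for the empirical measure
\cite{choi, llm, lm, ks} use the resolvent approach to metastability of
\cite{lms}. The closest to ours is that of D.~Kim and Seo \cite{ks},
which covers general Markov processes and extends an argument of Choi
\cite{choi} to reducible limit chains. Their recovery measures are
stationary states of tilted dynamics. Since stationarity does not
determine the weights of the classes of a reducible chain, they build
such measures on each communication class, transient ones included, and
combine them by convexity.

We work instead with the principal eigenvalue $\Lambda_n(f)$ of
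$\theta^{(p)}_n\ms L_n + f$. The inverse of this matrix factorises, in
the limit, through the set of wells, and exchanging the two factors
identifies $\lim_n\Lambda_n(f)$ (Proposition \ref{eig}). The spectral
radius is continuous at reducible matrices too, so no decomposition into
classes is required. One maximisation over $f$ then produces the measure
and the current of the recovery sequence together. We do not approximate
the target measure, do not argue by induction on the $\Gamma$-limits,
and do not use the Donsker-Varadhan functional of $X^{(n)}_t$.

The tools are classical. The duality between rate functionals and
principal eigenvalues is due to Donsker and Varadhan \cite{dv}, and
Lemma \ref{doob} is the usual Doob transform. That $\Gamma$-convergence
passes through the Legendre transform goes back to Wijsman \cite{w}; we
prove the case we need with Moreau's quadratic penalisation \cite{m}.
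The test functions of Lemma \ref{test} are those of the Trotter-Kurtz
theorem \cite[Chapter 1]{ek} and of \cite{lms}.

Section \ref{sec2} contains the statements. The scale $p=0$ is treated
in Section \ref{sec3}, and the main theorem is proved in Section
\ref{sec4}. That proof uses only the definition of the limit chains and
the separation of the time-scales. Section \ref{sec5}, which may be
skipped, derives what is needed of these directly from the hypothesis on
the rates.

\section{Notation and results}
\label{sec2}

We follow the notation of \cite{kl}. Measures are row vectors and
functions are column vectors, so that $\mu f = \sum_x\mu(x) f(x)$. The
diagonal matrix with entries $f(x)$ is written $D_f$, and
$\alpha_n\prec\beta_n$ stands for $\alpha_n/\beta_n\to0$.

\subsection*{The $\Gamma$-convergence}

Suppose that the limits
\begin{equation}
\label{lim}
\bb R_0(x,y) \,:=\, \lim_{n\to\infty} R_n(x,y) \,\in\, [0,\infty)\;,
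\quad (x,y)\in E\;,
\end{equation}
exist, and set $J_{\mu,\bb R_0}(x,y) := \mu(x)\,\bb R_0(x,y)$. Define
$\mb I^{(0)}$ by \eqref{I} with $\bb R_0$ in place of $R_n$. In
particular, it is infinite if $J$ charges an edge on which $\bb R_0$
vanishes.

\begin{proposition}
\label{p0}
The $\Gamma$-limit of $I_n$ is $\mb I^{(0)}$.
\end{proposition}

\subsection*{The main assumption}

For the longer time-scales we adopt the hypothesis of
\cite{bl, lx, kl}: for every $m\ge1$ and all edges
$e_1,\dots,e_m,e'_1,\dots,e'_m\in E$, repetitions allowed,
\begin{equation}
\label{mh}
\frac{R_n(e_1)\cdots R_n(e_m)}{R_n(e'_1)\cdots R_n(e'_m)}
\quad\text{has a limit in $[0,+\infty]$}\;.
\end{equation}

\subsection*{Tree decomposition}

Each level $p$ of the tree consists of disjoint wells
$\ms V^{(p)}_j\subset V$, $j\in S_p$, a time-scale $\theta^{(p)}_n$, and
a Markov chain on $S_p$ with generator $\bb L^{(p)}$. At level $0$, take
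$S_0=V$, $\ms V^{(0)}_x=\{x\}$, $\theta^{(0)}_n=1$, and let
$\bb L^{(0)}$ be the generator with rates $\bb R_0$.

Given level $p-1$, let $\mf R^{(p-1)}_m$, $m\in S_p$, be the closed
irreducible classes of $\bb L^{(p-1)}$, and set
\begin{equation*}
\ms V^{(p)}_m \,:=\, \bigcup_{j\in \mf R^{(p-1)}_m} \ms V^{(p-1)}_j\;,
\qquad \ms V^{(p)} \,:=\, \bigcup_{m\in S_p} \ms V^{(p)}_m\;.
\end{equation*}
If $S_p$ has one element, the construction stops and $\mf q:=p-1$.
Otherwise, put
\begin{equation}
\label{theta}
\frac 1{\theta^{(p)}_n} \,:=\, \sum_{j\in S_p}
\frac{\capa_n\big(\ms V^{(p)}_j,\, \ms V^{(p)}\setminus \ms V^{(p)}_j\big)}
{\pi_n(\ms V^{(p)}_j)}\;.
\end{equation}
In this formula
$\capa_n(\ms A,\ms B) = \sum_{x\in\ms A}\pi_n(x)\,\lambda_n(x)\,
\mb P^n_{\! x}[H^+_{\ms B}<H^+_{\ms A}]$, where
$\lambda_n(x)=\sum_y R_n(x,y)$ and $H^+_{\ms A}$ is the first time, from
the first jump on, at which the chain is in $\ms A$. By \cite{lx, llm18}
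(see \cite[Section 2]{kl} for this formulation),
\begin{equation}
\label{sep}
\theta^{(p-1)}_n \,\prec\, \theta^{(p)}_n\;,
\end{equation}
and the index of the well occupied at time $t\theta^{(p)}_n$ converges,
in finite-dimensional distributions, to a Markov chain on $S_p$. By
definition, $\bb L^{(p)}$ is the generator of this chain. Thus, for
$t>0$, $j,k\in S_p$ and $x\in\ms V^{(p)}_j$,
\begin{equation}
\label{def}
\lim_{n\to\infty} \mb P^n_{\! x}
\big[\, X^{(n)}_{t\theta^{(p)}_n} \in \ms V^{(p)}_k \,\big]
\,=\, e^{t\,\bb L^{(p)}}(j,k)\;.
\end{equation}
This generator is not zero, so the number of wells decreases and $\mf q$
is finite.

\subsection*{A set of measures}

Let $M^{(p)}_m$ be the stationary state of $\bb L^{(p)}$ carried by
$\mf R^{(p)}_m$. Starting from $\pi^{(0)}_x=\delta_x$, define
\begin{equation}
\label{pi}
\pi^{(p+1)}_m \,:=\, \sum_{j\in \mf R^{(p)}_m} M^{(p)}_m(j)\,\pi^{(p)}_j\;,
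\quad m\in S_{p+1}\;.
\end{equation}
Each $\pi^{(p)}_j$ is a probability measure with support
$\ms V^{(p)}_j$. Let $\Pi_p$ be the $S_p\times V$ matrix whose rows are
these measures, and $\chi_p$ the $V\times S_p$ matrix whose columns are
the indicator functions of the wells. Since the wells are disjoint,
\begin{equation}
\label{alg}
\Pi_p\,\chi_p \,=\, \Id\;, \qquad
\Pi_p\, D_f\, \chi_p \,=\, D_{\Pi_p f}\;.
\end{equation}

\subsection*{The $\Gamma$-expansion}

For $1\le p\le\mf q$, the Donsker-Varadhan functional of $\bb L^{(p)}$ is
\begin{equation*}
\bb I^{(p)}(\omega) \,:=\, \sup_{u>0}\, -\sum_{j\in S_p} \omega_j\,
\frac{(\bb L^{(p)}u)(j)}{u(j)}\;, \quad \omega\in\ms P(S_p)\;.
\end{equation*}
We lift it to $\ms P(V)\times\mf F_E$ by
\begin{equation*}
\mb I^{(p)}(\mu,J) \,:=\,
\begin{cases}
\bb I^{(p)}(\omega) & \text{if $\mu=\omega\,\Pi_p$ with
$\omega\in\ms P(S_p)$, and $J=J_{\mu,\bb R_0}$}\;,\\
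+\infty & \text{otherwise}\;.
\end{cases}
\end{equation*}

\begin{theorem}[Kim and Landim \cite{kl}]
\label{mt}
Assume \eqref{lim} and \eqref{mh}, and let $1\le p\le\mf q$. Then the
$\Gamma$-limit of $\theta^{(p)}_n I_n$ is $\mb I^{(p)}$.
\end{theorem}

\begin{remark}
The proof uses \eqref{mh} and \eqref{theta} only through \eqref{sep} and
\eqref{def}. The theorem therefore holds for any time-scales and
generators with these two properties.
\end{remark}

\section{The initial time-scale}
\label{sec3}

We need two properties of $\Phi$. First, for all $q,r\ge0$,
\begin{equation}
\label{phi}
\Phi(q,r) \,=\, \sup_{a>0}\, \big\{\, q\log a - r\,(a-1) \,\big\}\;,
\end{equation}
and the supremum is attained at $a$ if $q=ar$. Second,
\begin{equation}
\label{hel}
\Phi(q,r) \,\ge\, (\sqrt q-\sqrt r\,)^2\;.
\end{equation}
This is clear if $qr=0$, and otherwise follows from
$\log(q/r)\ge 2\,(1-\sqrt{r/q}\,)$.

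\begin{proof}[Proof of Proposition \ref{p0}]
By \eqref{phi}, $\Phi$ is lower semicontinuous. As the divergence-free
flows form a closed set, the $\Gamma$-liminf follows. For fixed $q$, the
map $\Phi(q,\cdot)\colon[0,\infty)\to[0,+\infty]$ is continuous. Hence
$I_n\to\mb I^{(0)}$ pointwise, and constant sequences are recovery
sequences.
\end{proof}

\section{Longer time-scales}
\label{sec4}

We use the Perron-Frobenius theorem \cite[Chapter 8]{hj} in the
following form. Let $A$ be a real square matrix whose off-diagonal
entries are non-negative, and let $s(A)$ be the largest real part of its
eigenvalues. Then $s(A)$ is an eigenvalue, and
\begin{equation}
\label{cw}
s(A) \,=\, \inf_{u>0}\, \max_x\, \frac{(Au)(x)}{u(x)}\;.
\end{equation}
If, moreover, $A$ is irreducible, then $s(A)$ is algebraically simple
and has strictly positive left and right eigenvectors.

When $p$ is fixed, we drop it from $\theta^{(p)}_n$, $\bb L^{(p)}$,
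$\Pi_p$ and $\chi_p$.

\subsection*{The principal eigenvalue}

We begin by rewriting \eqref{def} in terms of generators.

\begin{lemma}
\label{test}
For $1\le p\le\mf q$, there are $V\times S_p$ matrices $h_n$ such that
the sequences $h_n$ and $\theta_n\ms L_nh_n$ are bounded, and
\begin{equation*}
(h_n-\chi)(x,\cdot)\,\to\,0 \;\;\text{for } x\in\ms V^{(p)}\;,
\qquad \Pi\,\theta_n\ms L_n h_n \,\to\, \bb L\;.
\end{equation*}
\end{lemma}

\begin{proof}
The matrix $G_n = (\Id-\theta_n\ms L_n)^{-1} = \int_0^\infty e^{-t}
e^{t\theta_n\ms L_n}\,{\rm d}t$ is stochastic. By \eqref{def} and
dominated convergence, $(G_n\chi)(x,k)\to(\Id-\bb L)^{-1}(j,k)$ for
$x\in\ms V^{(p)}_j$. So $h_n := G_n\,\chi\,(\Id-\bb L)$ is bounded and
converges to $\chi$ on the wells. The other two assertions follow from
$\theta_n\ms L_nh_n = h_n-\chi+\chi\,\bb L$ and $\Pi\chi=\Id$.
\end{proof}

A measure which is almost stationary at one scale is in equilibrium
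inside each well of the next one.

\begin{lemma}
\label{loc}
Let $1\le p\le\mf q+1$. Suppose that, along a subsequence, finite
measures $\nu_n$ on $V$ converge to $\nu$ and
$\theta^{(p-1)}_n\nu_n\ms L_n\to0$. Then $\nu=\omega\,\Pi_p$ for some
measure $\omega$ on $S_p$.
\end{lemma}

\begin{proof}
An invariant measure of a finite chain is a combination of the
stationary states of its closed irreducible classes. For $p=1$ we have
$\nu\,\bb L^{(0)}=0$, and the claim follows.

Assume the claim for $p$, and let $\theta^{(p)}_n\nu_n\ms L_n\to0$. By
\eqref{sep} and the induction hypothesis, $\nu=\omega\,\Pi_p$. With the
matrices $h_n$ of level $p$,
\begin{equation*}
0 \,=\, \lim_n\, (\theta^{(p)}_n\nu_n\ms L_n)\, h_n
\,=\, \lim_n\, \nu\, (\theta^{(p)}_n \ms L_n h_n)
\,=\, \omega\,\bb L^{(p)}\;.
\end{equation*}
Thus $\omega$ is a combination of the measures $M^{(p)}_m$, and by
\eqref{pi} $\nu$ is a combination of the measures $\pi^{(p+1)}_m$.
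\end{proof}

Fix $1\le p\le\mf q$ for the rest of the section. For
$f\colon V\to\bb R$, let
\begin{equation*}
\Lambda_n(f) \,:=\, s(\theta_n\ms L_n + D_f)\;, \qquad
\Lambda(f) \,:=\, s(\bb L + D_{\Pi f})\;.
\end{equation*}
Adding a constant to $f$ adds the same constant to $\Lambda_n(f)$ and
$\Lambda(f)$. By \eqref{cw}, these functions are $1$-Lipschitz for the
norm $\|\cdot\|_\infty$.

\begin{proposition}
\label{eig}
The functions $\Lambda_n$ converge to $\Lambda$, uniformly on bounded
sets.
\end{proposition}

\begin{proof}
By the preceding observations, it suffices to prove that
$\Lambda_n(f)\to\Lambda(f)$ for a fixed $f\le-1$. Set
$A_n=\theta_n\ms L_n+D_f$ and $\bb A=\bb L+D_{\Pi f}$. Taking $u=1$ in
\eqref{cw} gives $\Lambda_n(f)\le-1$ and $\Lambda(f)\le-1$. These
numbers are therefore the eigenvalues of $A_n$ and $\bb A$ closest to
the origin. If $\rho$ denotes the spectral radius and $K_n:=-A_n^{-1}$,
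then
\begin{equation}
\label{rho}
\rho(K_n) \,=\, -\,1/\Lambda_n(f)\;, \qquad
\rho(-\bb A^{-1}) \,=\, -\,1/\Lambda(f)\;.
\end{equation}

The matrix $K_n=\int_0^\infty e^{tA_n}\,{\rm d}t$ is the Green function
of a chain killed at rate $-f\ge1$. Its entries thus lie in $[0,1]$. Let
$K$ be its limit along a subsequence. As
$\theta_nK_n\ms L_n=-\Id-K_nD_f$ is bounded, \eqref{sep} shows that
Lemma \ref{loc} applies to each row of $K_n$. Hence
\begin{equation*}
K \,=\, B\,\Pi \quad\text{for some $V\times S_p$ matrix $B$}\;.
\end{equation*}
By Lemma \ref{test} and \eqref{alg}, $A_nh_n$ is bounded,
$\Pi A_nh_n\to\bb A$ and $\Pi h_n\to\Id$. Passing to the limit in the
identity $\Pi K_n\,(A_nh_n)=-\Pi h_n$, we obtain
\begin{equation}
\label{PB}
\Pi B\;\bb A \,=\, -\,\Id\;.
\end{equation}
The matrices $B\,\Pi$ and $\Pi B$ have the same non-zero eigenvalues,
and $\rho$ is continuous. Along the subsequence, therefore,
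\begin{equation*}
\rho(K_n) \,\to\, \rho(B\,\Pi) \,=\, \rho(\Pi B) \,=\, \rho(-\bb A^{-1})\;.
\end{equation*}
The limit does not depend on the subsequence, and \eqref{rho} concludes
the proof.
\end{proof}

\subsection*{The rate functionals}

The next two lemmata relate $I_n$ to $\Lambda_n$, and $\mb I^{(p)}$ to
$\Lambda$. Neither involves a limit in $n$.

\begin{lemma}
\label{doob}
For all $\mu\in\ms P(V)$, $J\in\mf F_E$ and $f\colon V\to\bb R$,
\begin{equation}
\label{fen}
\theta_n I_n(\mu,J) \,\ge\, \mu f-\Lambda_n(f)\;.
\end{equation}
The function $\Lambda_n$ is differentiable, and for each $f$ there is a
pair $(\mu^f_n,J^f_n)\in\ms P(V)\times\mf F_E$, with
$\mu^f_n=\nabla\Lambda_n(f)$, at which \eqref{fen} is an equality.
\end{lemma}

\begin{proof}
Let $u$, $v$ be positive right and left eigenvectors of
$\theta_n\ms L_n+D_f$ for the eigenvalue $\Lambda_n(f)$, normalised by
$\sum_x v(x)u(x)=1$. We may assume that $J$ is divergence-free, so that
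$\sum_{(x,y)} J(x,y)\log[u(y)/u(x)]=0$. Choosing $a=u(y)/u(x)$ in
\eqref{phi} on each edge gives
\begin{equation*}
\theta_n I_n(\mu,J) \,\ge\,
-\sum_{x\in V}\mu(x)\,\frac{\theta_n(\ms L_nu)(x)}{u(x)}
\,=\, \mu f-\Lambda_n(f)\;,
\end{equation*}
with equality if $J(x,y)=\mu(x)R_n(x,y)\,u(y)/u(x)$ on $E$. This
relation holds for
\begin{equation*}
\mu^f_n(x) \,:=\, v(x)\,u(x)\;, \qquad
J^f_n(x,y) \,:=\, v(x)\,R_n(x,y)\,u(y)\;.
\end{equation*}
The flow $J^f_n$ is divergence-free, because its divergence at $x$ is
$v(x)(\ms L_nu)(x)-(v\ms L_n)(x)u(x)$, which vanishes by the two
eigenvalue equations.

Being a simple root of the characteristic polynomial, $\Lambda_n(f)$ is
differentiable in $f$. By \eqref{fen} and the case of equality,
$g\mapsto\mu^f_n g-\Lambda_n(g)$ is maximal at $g=f$. Thus
$\nabla\Lambda_n(f)=\mu^f_n$.
\end{proof}

\begin{lemma}
\label{leg}
For all $\mu\in\ms P(V)$,
$\;\sup_f\,\{\mu f-\Lambda(f)\} = \mb I^{(p)}(\mu,J_{\mu,\bb R_0})$.
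\end{lemma}

\begin{proof}
Let $\mu=\omega\,\Pi$ with $\omega\in\ms P(S_p)$. As $\Pi\chi=\Id$,
$g=\Pi f$ ranges over all functions on $S_p$. By \eqref{cw}, the
supremum equals
\begin{equation*}
\sup_{u>0}\,\sup_g\,\Big\{\, \omega g - \max_{j\in S_p}
\Big(\frac{\bb Lu}{u}+g\Big)(j) \,\Big\}\;.
\end{equation*}
The expression in braces is at most $-\omega(\bb Lu/u)$, with equality
for $g=-\bb Lu/u$. The result is $\bb I^{(p)}(\omega)$.

If $\mu$ is not of this form, then $\mu\neq\mu\chi\Pi$. Choose
$\varphi\colon V\to\bb R$ with $\mu\varphi>\mu\chi\Pi\varphi$, and let
$f=\varphi-\chi\Pi\varphi$. Then $\mu f>0$ and $\Pi f=0$, so
$\mu(tf)-\Lambda(tf)=t\,\mu f-\Lambda(0)\to+\infty$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
As $\theta_n\to\infty$, \eqref{hel} and \eqref{lim} show that, along any
subsequence,
\begin{equation}
\label{cur}
\mu_n\to\mu \;\;\text{and}\;\; \sup_n\,\theta_nI_n(\mu_n,J_n)<\infty
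\quad\text{imply}\quad J_n\to J_{\mu,\bb R_0}\;.
\end{equation}

\smallskip\noindent\emph{The $\Gamma$-liminf.}
Let $(\mu_n,J_n)\to(\mu,J)$. We may assume that
$\ell:=\liminf_n\theta_nI_n(\mu_n,J_n)$ is finite, and then
$J=J_{\mu,\bb R_0}$ by \eqref{cur}. By \eqref{fen} and Proposition
\ref{eig}, $\ell\ge\mu f-\Lambda(f)$ for every $f$. Lemma \ref{leg}
gives $\ell\ge\mb I^{(p)}(\mu,J)$.

\smallskip\noindent\emph{The $\Gamma$-limsup.}
We may assume that $\mb I^{(p)}(\mu,J)$ is finite, so that
$J=J_{\mu,\bb R_0}$. By Proposition \ref{eig}, there are positive
numbers $a_n\to\infty$ such that
\begin{equation*}
\varepsilon_n \,:=\, \sup_{\|f\|_\infty\le a_n}
|\Lambda_n(f)-\Lambda(f)| \;\longrightarrow\; 0\;.
\end{equation*}
Write $\|\cdot\|_2$ for the Euclidean norm. Since $\Lambda_n$ is
Lipschitz, the function
\begin{equation*}
f \;\longmapsto\; \mu f-\Lambda_n(f)-\frac{\|f\|_2^2}{2a_n}
\end{equation*}
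attains its maximum, at $f_n$ say. Let
$(\mu_n,J_n)=(\mu^{f_n}_n,J^{f_n}_n)$ be the pair of Lemma \ref{doob}.
The gradient vanishes at $f_n$, which means that
$f_n(x)=a_n\,[\mu(x)-\mu_n(x)]$. In particular,
$\|f_n\|_\infty\le a_n$. By the equality in \eqref{fen} and Lemma
\ref{leg},
\begin{equation*}
\theta_nI_n(\mu_n,J_n) \,+\, a_n\,\|\mu-\mu_n\|_2^2
\,=\, \mu f_n-\Lambda_n(f_n)
\,\le\, \mb I^{(p)}(\mu,J)+\varepsilon_n\;.
\end{equation*}
Both terms on the left are non-negative. Hence $\mu_n\to\mu$ and
$\limsup_n\theta_nI_n(\mu_n,J_n)\le\mb I^{(p)}(\mu,J)$. Finally,
$J_n\to J$ by \eqref{cur}.
\end{proof}

\begin{remark}
The proof also covers the scales $\beta_n$ with
$\theta^{(p-1)}_n\prec\beta_n\prec\theta^{(p)}_n$. Indeed,
$\beta_n\ms L_nh_n\to0$, so the argument applies with $\beta_n$ and $0$
in place of $\theta_n$ and $\bb L$. The $\Gamma$-limit of $\beta_nI_n$
is $0$ where $\mb I^{(p)}$ is finite, and $+\infty$ elsewhere.
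\end{remark}

\section{The limit generators}
\label{sec5}

The metastability of the chains entered Section \ref{sec4} only through
\eqref{sep} and Lemma \ref{test}. We show here that both follow directly
from \eqref{lim} and \eqref{mh}, so that no estimate has to be borrowed
from \cite{lx, llm18}.

Given the wells of level $p$, let $h_n(x,k)$ be the $\mb P^n_{\! x}$-probability
that the first well visited, time $0$ included, is $\ms V^{(p)}_k$. Let
$\Pi_{p,n}$ be the matrix with rows $\pi_n(\,\cdot\,|\,\ms V^{(p)}_j)$,
and set
\begin{equation*}
Q^{(p)}_n \,:=\, \theta^{(p)}_n\,\Pi_{p,n}\,\ms L_n\,h_n\;, \qquad
w_n(j) \,:=\, \pi_n(\ms V^{(p)}_j)\;.
\end{equation*}
The off-diagonal entries of $Q^{(p)}_n$ are the rescaled mean jump rates
between wells used in \cite{lx}. Note that $Q^{(0)}_n=\ms L_n$.

\begin{proposition}
\label{tree}
The construction of Section \ref{sec2} can be carried out with
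$\bb L^{(p)}:=\lim_nQ^{(p)}_n$. With this definition \eqref{sep} holds,
and the matrices $h_n$ above have the properties stated in Lemma
\ref{test}.
\end{proposition}

\begin{proof}
We omit the index $p$ when possible. The rows of $\ms L_nh_n$ sum to
zero. By the Markov property, they vanish outside the wells, and for
$x\in\ms V_j$, $k\neq j$,
\begin{equation}
\label{first}
(\ms L_nh_n)(x,k) \,=\, \sum_{y\in V} R_n(x,y)\,h_n(y,k)
\,=\, \lambda_n(x)\,\mb P^n_{\! x}
\big[\,H^+_{\ms V_k}=H^+_{\ms V^{(p)}}\,\big] \,\ge\, 0\;.
\end{equation}
So $Q_n$ is a generator, and $w_nQ_n=\theta_n\pi_n\ms L_nh_n=0$.
Moreover, if $C$ is a non-empty proper subset of $S_p$ and
$\ms V_C=\bigcup_{j\in C}\ms V_j$, then
\begin{equation}
\label{cap}
\theta_n\,\capa_n\big(\ms V_C,\,\ms V^{(p)}\setminus\ms V_C\big)
\,=\, \sum_{j\in C}\sum_{k\notin C} w_n(j)\,Q_n(j,k)\;.
\end{equation}

\smallskip\noindent\emph{Convergence of $Q_n$.}
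Let $p\ge1$. By \eqref{theta} and \eqref{cap} for singletons, the
off-diagonal entries of $Q_n$ add up to $1$. Consider quotients of two
homogeneous polynomials in the rates, of equal degree, whose
coefficients are non-negative and independent of $n$. By the tree
formulas \cite[Chapter 6, Section 3]{fw}, $\pi_n(x)$ and $h_n(x,k)$ are
such quotients. By \eqref{first} and the normalisation just noted, so is
$Q_n(j,k)$ for $j\neq k$. By \eqref{mh}, after division by a dominant
monomial, its numerator and denominator converge, and not both to $0$.
Since the quotient is at most $1$, it converges. The limit $\bb L^{(p)}$
is a non-zero generator.

\smallskip\noindent\emph{Separation of scales.}
We prove \eqref{sep} and $\Pi_{p,n}\to\Pi_p$ by induction, starting from
$\Pi_{0,n}=\Pi_0=\Id$. Assume that $\Pi_{p,n}\to\Pi_p$, and let
$C=\mf R^{(p)}_m$. As $w_nQ_n=0$, we have
$\sum_{j\in C}w_n(j)\,Q_n(j,k)\le0$ for $k\in C$. Any limit point $M$ of
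$w_n(\,\cdot\,|\,C)$ thus satisfies $(M\bb L^{(p)})(k)\le0$ for
$k\in C$. These numbers add up to zero because $C$ is closed, so
$M=M^{(p)}_m$. By \eqref{pi}, $\Pi_{p+1,n}\to\Pi_{p+1}$.

If $S_{p+1}$ has at least two elements, \eqref{cap} and the closedness
of $C$ give
\begin{equation*}
\theta^{(p)}_n\,\capa_n\big(\ms V_C,\,\ms V^{(p)}\setminus\ms V_C\big)
\big/\pi_n(\ms V_C) \;\longrightarrow\; 0\;.
\end{equation*}
Now $\ms V_C=\ms V^{(p+1)}_m$, $\ms V^{(p+1)}\subset\ms V^{(p)}$, and
the capacity increases with its second argument. Summing over $m$ yields
$\theta^{(p)}_n\prec\theta^{(p+1)}_n$.

\smallskip\noindent\emph{The test functions.}
Clearly $0\le h_n\le1$, and $h_n=\chi$ on the wells. For $p\ge1$,
$x\in\ms V_j$ and $k\neq j$,
\begin{equation*}
0 \,\le\, \Pi_{p,n}(j,x)\;\theta_n(\ms L_nh_n)(x,k)
\,\le\, Q_n(j,k) \,\le\, 1\;,
\end{equation*}
while $\Pi_{p,n}(j,x)\to\pi^{(p)}_j(x)>0$. Therefore $\theta_n\ms L_nh_n$
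is bounded, and
$\Pi\,\theta_n\ms L_nh_n=Q_n+o(1)\to\bb L^{(p)}$.
\end{proof}

The two definitions of $\bb L^{(p)}$ agree, level by level. Indeed,
\eqref{PB} with $f=-1$ shows that $\Pi\,(\Id-\theta_n\ms L_n)^{-1}\chi$
converges to $(\Id-\lim_nQ^{(p)}_n)^{-1}$. By \eqref{def}, the same
sequence converges to the resolvent $(\Id-\bb L^{(p)})^{-1}$ of the
limit chain.

\end{document}
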